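\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$\medskip}
\newcommand{\cc}{{\sf c}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}
\title{Soft edge limits of the general variance\\ Wishart $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The general variance Wishart $\beta$-ensemble is generated by successive rank one updates. For $\beta=1,2,4$ it gives the eigenvalues of a Gaussian sample covariance matrix with population covariance $\Sigma$. We determine the limits of its largest eigenvalues as the number of samples tends to infinity, for every $\beta>0$ and with no assumption on the dimension or on $\Sigma$. After an explicit centring and scaling, their joint law is asymptotically a continuous function of a sequence $a_1\ge a_2\ge\cdots\ge0$ with $\sum a_j^3\le1$, computed from $\Sigma$. The Tracy--Widom, critical and supercritical regimes are particular values of this sequence, and infinitely many critical spikes are allowed. For finitely many critical spikes, the limit law of the largest eigenvalue is a non-explosion probability, and it satisfies the equation of Bloemendal and Vir\'ag for all $\beta>0$. The proofs rest on a duality between eigenvalues and inverse variances, and on a diffusion of the inverse variances driven by a single Brownian motion.
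\end{abstract}

\section{Introduction}
\subsection{Background}
Let $X$ be an $n\times N$ matrix of independent centred Gaussians, real $(\beta=1)$, complex $(\beta=2)$ or real quaternion $(\beta=4)$, with $\EE|X_{ij}|^2=b_j$. Then $X^\dagger X$ is a Wishart matrix with covariance $\Sigma={\rm diag}(b_1,\dots,b_N)$. Adding the columns of $X$ one at a time shows that $XX^\dagger$ has the same eigenvalue law as $Y_N$, where
\begin{equation}\label{rec}
Y_0=0_{n\times n},\qquad Y_j={\rm diag}\,Y_{j-1}+b_j\,\vec x\,\vec x^{\,T}.
\end{equation}
Here ${\rm diag}\,Y$ is the diagonal matrix of eigenvalues of $Y$. At each step the $q_i:=x_i^2$ are new independent gamma variables with mean $1$ and shape parameter
$$\theta:=\beta/2 .$$
Forrester \cite{Fo11} used (\ref{rec}) to define the general variance Wishart $\beta$-ensemble for all $\beta>0$ (his eigenvalues are $\beta$ times ours); see also \cite{DEKV13}. He computed its eigenvalue PDF, identified the case of one spike with the bidiagonal model of \cite{BV10}, and obtained the soft edge law for one spike at $\beta=4$. Our subject is the soft edge for arbitrary $\beta$ and $\Sigma$.

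Previous results are of two kinds. The first concerns a fixed number $r$ of critical spikes added to $\Sigma=\mathbb I$. The case $\beta=2$ is due to Baik, Ben Arous and P\'ech\'e \cite{BBP05}. Bloemendal and Vir\'ag treated $r=1$ for all $\beta$ \cite{BV10} (see also Mo \cite{Mo10} for $\beta=1$), and all $r$ for $\beta=1,2,4$ \cite{BV11}. In the latter work the limiting distribution function of the largest eigenvalue is shown to satisfy
\begin{equation}\label{BV}
r\frac{\partial F}{\partial x}+\sum_{i=1}^r\Big(\frac2\beta\frac{\partial^2F}{\partial w_i^2}+(x-w_i^2)\frac{\partial F}{\partial w_i}\Big)
+\sum_{i<j}\frac2{w_i-w_j}\Big(\frac{\partial F}{\partial w_i}-\frac{\partial F}{\partial w_j}\Big)=0,
\end{equation}
and the authors ask for models that realise their description at general $\beta$. Recently Landon and Stojimirovic \cite{LS26} obtained the multilevel limit of the Gaussian $\beta$-ensemble with a fixed number of critical spikes, for all $\beta>0$. They describe it by iterating a secular equation, starting from the Airy$_\beta$ process; closely related are \cite{BGS,BWZ26}. At $\beta=2$, deformations with many parameters are studied in \cite{BP08,Di24}.

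The second kind gives the undeformed limit for a general $\Sigma$ whose edge is regular. This was done by El Karoui \cite{EK07} for $\beta=2$, and by Lee and Schnelli \cite{LS16} for $\beta=1$. For general $\beta$, Keating and Xu \cite{KX24} obtained the Airy$_\beta$ limit for sums of a Gaussian and finitely many Laguerre ensembles. Huang, Xu and Xu \cite{HXX26} obtained the Airy$_\beta$ line ensemble for several particle dynamics at a regular square root edge.

We will show that neither a fixed number of spikes nor regularity of the edge is needed. One limit theorem covers every $\Sigma$. To our knowledge this is new even for real Wishart matrices.

\subsection{Statement of results and outline}
Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $Y_N$, and put $s_j=1/b_j$. Let $z_c$ be the unique solution in $(0,\min s_j)$ of $n/z^2=\sum_j(s_j-z)^{-2}$, and set
\begin{equation}\label{Es}
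E=\frac n{z_c}+\sum_{j=1}^N\frac1{s_j-z_c},\qquad
\sigma^3=\frac n{z_c^3}+\sum_{j=1}^N\frac1{(s_j-z_c)^3},\qquad
a_j=\frac1{\sigma(s_j-z_c)} .
\end{equation}
Arranged in decreasing order and padded with zeros, the $a_j$ form a point $\omega(n,\Sigma)$ of
$$\Omega=\Big\{a_1\ge a_2\ge\cdots\ge0:\ \sum_j a_j^3\le1\Big\}.$$
This set is compact in the topology of coordinatewise convergence.

\begin{theorem}\label{T1}
Fix $\beta>0$. There is a weakly continuous family $\{{\rm P}_\omega\}_{\omega\in\Omega}$ of laws on non-increasing sequences in $[-\infty,\infty)$ with the following property. For any sequence of ensembles (\ref{rec}) with $n\to\infty$ and $\omega(n,\Sigma)\to\omega$,
$$\Big(\frac{\lambda_i-E}\sigma\Big)_{i\ge1}\Longrightarrow{\rm P}_\omega$$
in the sense of finite dimensional distributions. Every $\omega\in\Omega$ occurs in this way. Under ${\rm P}_\omega$ the first entry is finite and has a continuous distribution function.
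\end{theorem}

Since $\Omega$ is compact, the theorem says that ${\rm P}_{\omega(n,\Sigma)}$ approximates the scaled eigenvalues as $n\to\infty$, \emph{uniformly over all $N\ge1$ and all $\Sigma$}. The value $-\infty$ has to be allowed. For example, an $r$-fold supercritical spike gives $a_1=\cdots=a_r=r^{-1/3}$. So does $\Sigma=\mathbb I_r$ with $r$ fixed, and there only $r$ eigenvalues are non-zero.

\begin{theorem}\label{T2}
{\rm (a)} If $n\to\infty$ and $a_1\to0$, the limit is the Airy$_\beta$ process of \cite{RRV06}. In particular this holds whenever $n^{1/3}(1-z_c\max_jb_j)\to\infty$.

{\rm (b)} Take a sequence as in {\rm (a)}, keep its $z_c,E,\sigma$, and adjoin $r$ variances $b_l'$ with $\sigma(1/b_l'-z_c)\to w_l\in\R$, $w_1\le\cdots\le w_r$. Then the $(\lambda_i-E)/\sigma$ converge jointly to finite limits, whose law depends only on $\beta$ and $w$. The distribution function $F_\beta(x;w)$ of the largest is the probability that $u$ never explodes to $-\infty$, where
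\begin{equation}\label{lim}
du=\frac2{\sqrt\beta}\,dB+\Big(x+t-u^2-\sum_{l=2}^r\frac1{w_l(t)-u}\Big)dt,\qquad dw_l=\frac{dt}{w_l(t)-u}\quad(l\ge2),
\end{equation}
with $u(0)=w_1$, $w_l(0)=w_l$, $w_l(t)\ge u(t)$, and $B$ a standard Brownian motion. Extended symmetrically in $w$, the function $F=F_\beta$ satisfies, in the sense of distributions off the diagonals $w_i=w_j$,
\begin{equation}\label{sys}
\frac{\partial F}{\partial x}+\frac2\beta\frac{\partial^2F}{\partial w_i^2}+(x-w_i^2)\frac{\partial F}{\partial w_i}
+\sum_{j\ne i}\frac1{w_i-w_j}\Big(\frac{\partial F}{\partial w_i}-\frac{\partial F}{\partial w_j}\Big)=0\qquad(i=1,\dots,r).
\end{equation}
\end{theorem}

The sum of the equations (\ref{sys}) is (\ref{BV}), so (\ref{rec}) is a model of the kind requested in \cite{BV11}. We do not determine whether $\omega\mapsto{\rm P}_\omega$ is injective.

In Section 2 we prove a duality between eigenvalues and inverse variances. It shows that $\PP(\lambda_1<x)$ is harmonic for a diffusion of the $s_j$ in which only the smallest one feels noise. This diffusion extends the Riccati diffusion of \cite{RRV06,BV10}. It is a Loewner evolution with force points, and the passage from such differential equations to Loewner evolutions is familiar from the theory of SLE \cite{Du07}. Section 3 gives tail bounds that are uniform in $\Sigma$. In Section 4 we obtain the limit of $\lambda_1$ by a coupling, combined with the half-relaxed limits of Barles and Perthame \cite{BP88}. In Section 5 the duality is used to recover the joint law from the law of $\lambda_1$ in the presence of extra spikes. Theorem \ref{T2} is proved in Section 6.

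\section{Distribution of the largest eigenvalue}
\subsection{Jack polynomials and hypergeometric functions}
We use the following known facts; see \cite[Ch.~12, 13]{Fo10} for background. Write
$$\Delta(y)=\prod_{i<j}|y_i-y_j|,\qquad d_n=\theta(n-1)+1,\qquad \Gamma_n(\alpha)=\prod_{j=1}^n\Gamma(\alpha-\theta(j-1)),$$
and for a partition $\kappa$ let $[\alpha]_\kappa=\prod_j\Gamma(\alpha-\theta(j-1)+\kappa_j)/\Gamma(\alpha-\theta(j-1))$. The Jack polynomials $P_\kappa$ with parameter $1/\theta$ have non-negative coefficients. Their duals $Q_\kappa$ are positive multiples of them, with factors independent of the number of variables, and
\begin{equation}\label{cauchy}
\sum_\kappa P_\kappa(y)Q_\kappa(z)=\prod_{i,l}(1-y_iz_l)^{-\theta}\qquad(|y_iz_l|<1).
\end{equation}

Let $\B_n(y;z)={}_0{\mathcal F}_0^{(1/\theta)}(y;z)$ in two sets of $n$ variables. It is symmetric in each set and under $y\leftrightarrow z$. For a scalar $c$,
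$$\B_n(cy;z)=\B_n(y;cz),\qquad \B_n(y+c;z)=e^{c\sum z_i}\B_n(y;z).$$
For real arguments it is positive, and at most the maximum of $e^{\sum y_iz_i}$ over the orderings of $y$ \cite{Ro99}. It satisfies the recursion (see \cite[\S3.3]{Fo11})
\begin{multline}\label{DA}
\B_{n+1}(\lambda;(z,z_{n+1}))=\frac{\Gamma((n+1)\theta)}{\Gamma(\theta)^{n+1}}\\
\times\int e^{z_{n+1}(\sum\lambda_j-\sum y_i)}\,\B_n(y;z)\frac{\Delta(y)}{\Delta(\lambda)^{2\theta-1}}\prod_{i,j}|y_i-\lambda_j|^{\theta-1}\,dy,
\end{multline}
the integral being over $\lambda_1>y_1>\lambda_2>\cdots>y_n>\lambda_{n+1}$.

For $\alpha>d_n-1$ and $z\in\R_+^n$ we have, with $c_n$ depending only on $n$ and $\theta$ \cite{BF98,BR23},
\begin{equation}\label{lap}
\int_{\R_+^n}\B_n(-z;y)P_\kappa(y)\prod_iy_i^{\alpha-d_n}\,\Delta(y)^\beta dy=c_n\Gamma_n(\alpha)[\alpha]_\kappa P_\kappa(1/z)\prod_iz_i^{-\alpha}.
\end{equation}
The transform $\int_{\R_+^n}\B_n(-z;y)f(y)\Delta(y)^\beta dy$ is injective: if it converges absolutely for all $z$ with $\min z_i$ large, these values determine a symmetric $f$ almost everywhere \cite{Ro20}.

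\subsection{A duality between eigenvalues and inverse variances}
One step of (\ref{rec}) with variance $1/s$ sends $\lambda$ to the roots $\lambda'$ of $\sum_iq_i/(\lambda'-\lambda_i)=s$. By \cite[Cor.~3]{FR05} the transition density is
$$k_s(\lambda,\lambda')=\frac{(\theta s)^{n\theta}}{\Gamma(\theta)^n}e^{-\theta s\sum(\lambda_i'-\lambda_i)}\frac{\Delta(\lambda')}{\Delta(\lambda)^{2\theta-1}}\prod_{i,j}|\lambda_i'-\lambda_j|^{\theta-1}$$
on $\lambda_1'>\lambda_1>\cdots>\lambda_n'>\lambda_n$. We need the fact that, for $z\in\R_+^n$,
\begin{equation}\label{eig}
\int k_s(\lambda,\lambda')\,\B_n(-\theta z;\lambda')\,d\lambda'=\B_n(-\theta z;\lambda)\prod_i(1+z_i/s)^{-\theta}.
\end{equation}
Absorbing the exponential in $k_s$ into $\B_n$ reduces this to
\begin{equation}\label{eig2}
\int\B_n(-z;y)\frac{\Delta(y)}{\Delta(\lambda)^{2\theta-1}}\prod_{i,j}|y_i-\lambda_j|^{\theta-1}dy=\Gamma(\theta)^n\B_n(-z;\lambda)\prod_iz_i^{-\theta}.
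\end{equation}
To verify (\ref{eig2}), take the $z_i$ distinct and let $L\to\infty$ in
$$L^{n\theta}\B_{n+1}((L,\lambda);(-z,0))=L^{n\theta}\B_{n+1}((z,0);(-\lambda,-L)),$$
applying (\ref{DA}) on both sides and cancelling its constant. The left side tends to the left side of (\ref{eig2}), because $\B_n(-z;y)$ decays exponentially in $y_1$. On the right the integral concentrates at $y=z$, and each variable contributes $\int_0^\infty e^{-Lt}t^{\theta-1}dt=\Gamma(\theta)L^{-\theta}$. The powers of $\Delta(z)$ cancel, leaving the right side of (\ref{eig2}).

For $\mu\in\R_+^n$ and $s\in\R_+^m$, start from the eigenvalues $-\mu_i$ and make $m$ steps with variances $1/s_1,\dots,1/s_m$. Let $G(\mu;s)$ be the probability that all eigenvalues are still negative. It is continuous, since the largest eigenvalue depends continuously on the data and has no atoms.

\begin{proposition}\label{dual}
We have $G(\mu;s)=G(s;\mu)$. Explicitly,
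\begin{equation}\label{ser}
G(\mu;s)=\frac{\Gamma_n(d_n)}{\Gamma_n(d_{n+m})}\prod_{i,l}(\theta\mu_is_l)^\theta\sum_\kappa\frac{(-\theta)^{|\kappa|}}{[d_{n+m}]_\kappa}P_\kappa(\mu)Q_\kappa(s).
\end{equation}
Moreover, for $t\in\R_+^m$,
\begin{equation}\label{Gl}
\int_{\R_+^m}G(\mu;s)\B_m(-\theta t;s)\Delta(s)^\beta ds=c_m\Gamma_m(d_m)\prod_l(\theta t_l)^{-d_m}\prod_{i,l}(1+t_l/\mu_i)^{-\theta}.
\end{equation}
\end{proposition}

\pf The formula for $k_s$ shows that $\Delta(\mu)^\beta k_s(-\mu,-\mu')=\Delta(\mu')^\beta k_s(\mu',\mu)$. Reversing the $m$ steps in this way, and using (\ref{eig}) and then (\ref{lap}) with $\kappa=\emptyset$, gives
\begin{equation}\label{Gm}
\int_{\R_+^n}G(\mu;s)\B_n(-\theta z;\mu)\Delta(\mu)^\beta d\mu=c_n\Gamma_n(d_n)\prod_i(\theta z_i)^{-d_n}\prod_{i,l}(1+z_i/s_l)^{-\theta}.
\end{equation}
Now transform the right side of (\ref{ser}) term by term, using (\ref{lap}) with $\alpha=d_n+\theta m=d_{n+m}$. For $\min z_i>\max s_l$, (\ref{cauchy}) sums the result to the right side of (\ref{Gm}). The same calculation without the signs justifies the interchange and shows that the series is entire. Injectivity gives (\ref{ser}).

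The constant in (\ref{ser}) equals $\prod_{i=0}^{n-1}\Gamma(1+i\theta)/\Gamma(1+(m+i)\theta)$, which is symmetric in $n$ and $m$. Hence $G(\mu;s)=G(s;\mu)$, and (\ref{Gl}) is (\ref{Gm}) with the roles exchanged. \epf

Take all $\mu_i$ equal to $x$. By (\ref{cauchy}) and the binomial theorem for ${}_1F_0^{(1/\theta)}$, for all $n$ and $N$,
\begin{equation}\label{1F1}
\PP(\lambda_1<x)\ \propto\ \prod_{j=1}^N(xs_j)^{\theta n}\,{}_1F_1^{(1/\theta)}(\theta n;d_{n+N};-\theta xs).
\end{equation}
A formula of this form is given in \cite{DEKV13}. The probability (\ref{1F1}) is smooth and symmetric in the $s_j$. Since any variance may be added last, it increases with each $s_j$, and it decreases when a further variance is adjoined.

\subsection{Differential equations and a diffusion}
It is convenient to let the origin move. A \emph{configuration} $\cc$ consists of $n$, a number $x>0$, and points $s_0<s_1\le\cdots\le s_N$. We write $F(\cc)$ for $\PP(\lambda_1<x)$ with variances $1/(s_j-s_0)$. It is invariant under the maps
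\begin{equation}\label{aff}
s_j\mapsto\alpha s_j+\alpha'\quad(j\ge0),\qquad x\mapsto x/\alpha\qquad(\alpha>0).
\end{equation}
Put $\nu_0=n$ and $\nu_j=1$ for $j\ge1$, call $u:=s_1$ the \emph{driver}, and define
$$W(z)=x-\sum_{j\ge0}\frac{\nu_j}{|s_j-z|}\quad(s_0<z<s_1),\qquad
V(z)=x-\sum_{j\ne1}\frac{\nu_j}{|s_j-z|}\quad(s_0<z<s_2),$$
with $s_2=\infty$ if $N=1$. Both are strictly concave. They have the exact expansion
\begin{equation}\label{tay}
W(y)=W(z)+W'(z)(y-z)-(y-z)^2\sum_j\frac{\nu_j}{(s_j-z)^2|s_j-y|},
\end{equation}
where for $V$ the term $j=1$ is omitted.

The function $f(y)={}_1F_1^{(1/\theta)}(\alpha;c;y)$ satisfies, for each $i$,
$$y_i\partial_i^2f+(c-\theta(N-1)-y_i)\partial_if+\theta\sum_{j\ne i}\frac{y_i\partial_if-y_j\partial_jf}{y_i-y_j}=\alpha f .$$
This is the confluent case of the system of Kaneko \cite{Ka93} and Yan \cite{Ya92}. Substituting (\ref{1F1}), we find for $s_0=0$ that
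$$\frac1\theta\partial_i^2F+\Big(x-\frac{n-1/\theta}{s_i}\Big)\partial_iF+\sum_{j\ge1,\,j\ne i}\frac{\partial_iF-(s_j/s_i)\partial_jF}{s_i-s_j}=0,$$
where now $\partial_j=\partial/\partial s_j$. Translation invariance gives $\partial_0F=-\sum_{j\ge1}\partial_jF$. So for general $s_0$, and with $g:=1/\theta-1$,
\begin{equation}\label{pde}
\frac1\theta\partial_i^2F+\Big(x-\frac{n-g}{s_i-s_0}-\sum_{j\ge1,\,j\ne i}\frac1{s_j-s_i}\Big)\partial_iF+\sum_{j\ge0,\,j\ne i}\frac{\partial_jF}{s_j-s_i}=0 .
\end{equation}
For $i=1$ we write this as $\A F=0$. The operator $\A$ generates the diffusion
\begin{equation}\label{sde}
du=dZ+\Big(V_t(u)+\frac g{u-s_0}\Big)dt,\qquad ds_j=\frac{dt}{s_j-u}\quad(j\ne1),
\end{equation}
in which $Z=(2/\sqrt\beta)B$, the values $n$ and $x$ stay fixed, and $V_t$ is formed from the points at time $t$.

Up to the time that $u-s_0$ vanishes, (\ref{sde}) has a unique strong solution with $u\le s_j$ for $j\ge2$, even if some points coincide initially. Indeed, the singular part of the drift is minus the gradient of the convex function $-\sum_{j\ge2}\log(s_j-u)$, and the rest is locally Lipschitz. So C\'epa's theorem on equations with maximal monotone drift applies \cite{Ce98}. That theorem allows a reflection term on the walls $s_j=u$, which is absent by the argument of \cite{CL97}. Namely, $\int dt/(s_j-u)$ is finite, so by the occupation formula the local time of $s_j-u$ at zero vanishes, and this local time dominates the reflection term.

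By It\^o's formula, $F$ evaluated along (\ref{sde}) is a bounded martingale. Note also that $V_t(z)$ increases with $t$:
\begin{equation}\label{rate}
\partial_tV_t(z)=\sum_{j\ne1}\frac{\nu_j}{(s_j-z)^2|s_j-u|}.
\end{equation}

\section{Uniform tail bounds}
\subsection{Normalised configurations}
For a configuration, let $z_c$ be the maximum point of $W$, and put
$$\sigma^3=-\tfrac12W''(z_c),\qquad \xi=W(z_c)/\sigma,\qquad a_j=\frac1{\sigma(s_j-z_c)},\qquad\omega=(a_j)_{j\ge1}.$$
For $s_0=0$ this agrees with (\ref{Es}), and $\xi=(x-E)/\sigma$. The pair $(\xi,\omega)$ is invariant under (\ref{aff}). We say that a sequence of configurations \emph{has limit} $(\xi,\omega)$ if $n\to\infty$ and its pairs converge to $(\xi,\omega)$.

Call $\cc$ \emph{normalised} if $z_c=0$ and $\sigma=1$. Then $s_1\ge1$, $|s_0|\ge n^{1/3}$, and by (\ref{tay})
\begin{equation}\label{Wn}
W(z)=\xi-z^2\int\frac{\pi(da)}{1-az},\qquad\pi=\sum_{j\ge0}\nu_j|a_j|^3\delta_{a_j},
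\end{equation}
where $\pi$ is a probability measure on $[-n^{-1/3},1]$. Since $1-az\le1+|z|$ for $z<0$, we have $W''(z)\le-2(1+|z|)^{-3}$ there, and hence
\begin{equation}\label{left}
W(z)\le\xi-|z|/2,\qquad W'(z)\ge3/4\qquad(s_0<z\le-1).
\end{equation}
Also $n/s_0^2=\sum_{j\ge1}a_j^2$, which with $\int\pi=1$ gives $n/s_0^2\ge1/2$. Thus $x-\xi\ge n/|s_0|\ge\sqrt{n/2}$, so the condition $x>0$ is no restriction for bounded $\xi$ and large $n$. Along a sequence with limit $(\xi,\omega)$, the measure $\pi$ converges weakly to $\gamma\delta_0+\sum_{j\ge1}a_j^3\delta_{a_j}$, where $\gamma=1-\sum_{j\ge1}a_j^3$.

\begin{proposition}\label{norm}
Consider configurations with $n\to\infty$ and $s_0\to-\infty$, and a fixed open interval $I$ at distance at least $1$ to the left of $s_1$. Suppose that $W$ converges on $I$ to a function that is not affine and has positive slope somewhere. Then $z_c,\sigma,\xi,\omega$ converge, with $0<\lim\sigma<\infty$, and their limits depend only on the limit of $W$.
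\end{proposition}

\pf Move the origin to a point of $I$ where the limit has positive slope. By (\ref{tay}),
$$W(z)=W(0)+W'(0)z-z^2\int\frac{\tilde\pi(da)}{1-az},\qquad\tilde\pi=\sum_{j\ge0}\nu_j|s_j|^{-3}\delta_{1/s_j}.$$
Concavity bounds $W'(0)$, and then the mass of $\tilde\pi$ is bounded too. A measure is determined by its Stieltjes transform on an interval. Hence $\tilde\pi$ converges to a non-zero measure on $[0,1]$ determined by the limit of $W$. Its atoms away from $0$ give the limit in $[1,\infty]$ of each $s_j$, $j\ge1$.

It follows that $W$ and its derivatives converge locally uniformly on $(-\infty,\lim s_1)$. The limit has negative second derivative, has positive slope at $0$, and tends to $-\infty$ at the right endpoint. It therefore has a unique non-degenerate maximum, and the claims follow. \epf

Every $(\xi,\omega)\in\R\times\Omega$ is a limit. To see this, note that the null configuration
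\begin{equation}\label{null}
N=n,\qquad s_0=-D,\qquad s_1=\cdots=s_n=D,\qquad D^3=2n,\qquad x=2n/D+\xi
\end{equation}
has $W(z)\to\xi-z^2$. By (\ref{aff}), every strictly concave quadratic arises as a limit of $W$. Adjoining finitely many points $1/a_j$ gives, by Proposition \ref{norm}, every $\omega$ with $\gamma>0$ and finitely many non-zero entries. Such $\omega$ are dense in $\Omega$, and the set of limits is closed.

For normalised $\cc$, let $F_\cc(y;v_1,\dots,v_m)$ be the value of $F$ after $x$ is changed to make $\xi=y$ and the points $v_1,\dots,v_m$ are adjoined. We set it to $0$ if some $v_l\le s_0$, and write $F_\cc(y)$ if $m=0$. In the rest of this section, $C$ and $n_0$ depend only on $\beta$.

\subsection{The right tail}
\begin{proposition}\label{up}
For every normalised configuration,
$$1-F_\cc(\xi)\le1-F_\cc(\xi;\tfrac12)\le Ce^{-\theta\xi/5}.$$
\end{proposition}

\pf We may assume $\xi\ge\max(2+2|g|,4/\theta)$. Keep $x$ fixed and move all the points deterministically by $\dot s_j=\alpha_j/2$, where $\alpha_j=1/(s_j-z_c(t))$, $j\ge0$. Write $\langle\cdot\rangle$ for the average with weights $\nu_j|\alpha_j|^3/\sigma^3$, and put $\Xi=W(z_c)$. Differentiating $W'(z_c)=0$ and the definitions of $\sigma^3$ and $\Xi$ gives
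$$\dot z_c=\tfrac12\langle\alpha\rangle,\qquad\frac{d\sigma^3}{dt}=-\tfrac32\sigma^3\big(\langle\alpha^2\rangle-\langle\alpha\rangle^2\big)\le0,\qquad\dot\Xi=\tfrac12\sigma^3 .$$
Since $|\alpha_j|\le\sigma$, the flow exists for all time and $|\dot z_c|\le\sigma/2$. Moreover $\xi=\Xi/\sigma$ satisfies $\dot\xi\ge\sigma^2/2$. It tends to $\infty$, whether or not $\sigma$ tends to $0$.

Let $\ell(t)=1/(2\sigma)$, which is non-decreasing. For $0\le y\le\ell$, let $H(t,y)$ be the value of $F$ at time $t$ with a driver $u=z_c+y$ adjoined. We have $\partial_jF\ge0$ for $j\ge1$, $\partial_0F\le0$, and $\frac12\le|s_j-u|\,|\alpha_j|\le\frac32$. Hence $\partial_jF/(s_j-u)\ge\frac12\alpha_j\partial_jF$ for all $j\ge0$, and $\A F=0$ gives
$$H_t+\theta^{-1}H_{yy}+\Big(W(u)+\frac g{u-s_0}-\dot z_c\Big)H_y\le0 .$$
By (\ref{tay}), $W(u)\ge\Xi-\sigma/2$. So the coefficient of $H_y$ is at least $\Xi-(1+|g|)\sigma\ge\Xi/2$. Put $k=\theta\Xi/2$. Since $H_y\ge0$, the function $\psi=1-H$ satisfies
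$$\theta\psi_t+\psi_{yy}+k\psi_y\ge0,\qquad\psi_y\le0.$$

We compare $\psi$ with
$$\bar\psi=e^{-ky}+2kye^{-k\ell}+\frac3\theta\int_t^\infty k^2e^{-k\ell}dt'.$$
As $k\ell=\theta\xi/4\ge1$, the first two terms are non-increasing in $t$. Thus
$$\theta\bar\psi_t+\bar\psi_{yy}+k\bar\psi_y<0,\qquad\bar\psi(t,0)\ge1,\qquad\bar\psi_y(t,\ell)>0 .$$
Consequently, on $\{0\le t\le T,\ 0\le y\le\ell(t)\}$ a positive maximum of $\psi-\bar\psi$ can occur only at $t=T$.

Now $x(z_c-s_0)\ge\Xi/\sigma\to\infty$, while $n$ and $N$ are fixed. By monotonicity of $F$ in the $s_j$, it follows that $\psi(T,\cdot)\to0$ uniformly as $T\to\infty$. Hence $\psi\le\bar\psi$. Finally, $k^2dt\le\frac12\theta^2\xi^2d\xi$ gives $\bar\psi(0,\frac12)\le Ce^{-\theta\xi/5}$. \epf

\subsection{The effect of a strong spike}
\begin{proposition}\label{low}
Let $n\ge n_0$. Suppose that $u<\zeta<s_2$, $V(\zeta)\le0$ and $V'(\zeta)\ge h>0$. Then
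$$F(\cc)\le Ce^{-\theta h(\zeta-u)^2/4}.$$
\end{proposition}

\pf Increase $x$ until $V(\zeta)=0$. By (\ref{rate}), $V_t$ continues to have a zero with positive slope along (\ref{sde}). We denote this zero by $\zeta$ also. Put
$$J=-\int_u^\zeta V(z)\,dz,\qquad v=-V(u),\qquad D=u-s_0 .$$
Initially $J\ge h(\zeta-u)^2/2$. Fix a large $J_0$, let $n\ge4J_0$, and consider the region where $u<\zeta$ and $J\ge J_0$. There $v(\zeta-u)\ge J_0$, since $V$ increases on $(s_0,\zeta)$.

Expanding (\ref{tay}) about $\zeta$, and then about $u$, gives
\begin{gather*}
v\ge(\zeta-u)^2\sum_{j\ne1}\frac{\nu_j}{(s_j-\zeta)^2|s_j-u|},\\
V'(u)=\frac v{\zeta-u}+T,\qquad T:=(\zeta-u)\sum_{j\ne1}\frac{\nu_j}{(s_j-u)^2|s_j-\zeta|}.
\end{gather*}
If $D<\zeta-u$, the term $j=0$ of the first sum gives $vD\ge n/4$. So $vD\ge J_0$ in all cases. Since $|s_j-\zeta|/|s_j-u|\le1+(\zeta-u)/D$, comparing the two sums gives
$$0\le T\le V'(u)\le v\Big(\frac2{\zeta-u}+\frac1D\Big)\le\frac{3v^2}{J_0}.$$
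The integral of (\ref{rate}) over $[u,\zeta]$ is $T$. Therefore
$$\A J=v^2-\frac{gv}D+\frac{V'(u)}\theta-T\ge\frac{v^2}2$$
when $J_0$ is large in terms of $\beta$. Since $\partial_uJ=-v$, this yields $\A e^{-\theta J/2}\le0$. Also $\A D^2=-2vD+4/\theta\le-1$.

Start with $J>J_0$, as we may, and stop when $J=J_0$ or $D=\delta$. By the last inequality the stopping time is finite. The first alternative has probability at most $e^{-\theta(J-J_0)/2}$. In the second, $F$ is at most its value for the single variance $1/\delta$, which tends to $0$ with $\delta$. The martingale property of $F$ completes the proof. \epf

Taking $\zeta=v/2$ and using (\ref{left}), we obtain for normalised $\cc$ with $n\ge n_0$
\begin{equation}\label{gauss}
F_\cc(y;v)\le Ce^{-\theta v^2/24}\qquad(v\le-4y^+-2).
\end{equation}

\section{The limit of the largest eigenvalue}
Let $\overline F(\xi,\omega)$ and $\underline F(\xi,\omega)$ be the largest and smallest limit points of $F(\cc_k)$, over all sequences $\cc_k$ with limit $(\xi,\omega)$. By diagonal arguments both are attained, $\overline F$ is upper semicontinuous, and $\underline F$ is lower semicontinuous. Both are non-decreasing in $\xi$. Our aim is to show that they coincide.

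\subsection{Control of the initial position of the driver}
When $\omega=0$ the normalised driver may tend to infinity arbitrarily fast. We first remove this difficulty. Call a normalised sequence with limit $(\xi,\omega)$ \emph{tame} if either $\omega\ne0$, or $\omega=0$ and $s_1^3/\min(|s_0|,s_2)\to0$.

For normalised $\cc$, put $\Lambda_i=\lambda_i-(x-\xi)$; these are the scaled eigenvalues of Theorem \ref{T1}. With new gamma variables $q_i$, define
\begin{equation}\label{M}
M(y)=s_0+\sum_i\frac{q_i}{y-\Lambda_i}.
\end{equation}
The secular equation for one more step of (\ref{rec}) gives $F_\cc(y;v)=\PP(\Lambda_1<y,\ M(y)<v)$.

\begin{proposition}\label{tame}
Both $\overline F(\xi,\omega)$ and $\underline F(\xi,\omega)$ are attained along tame sequences.
\end{proposition}

\pf Only $\omega=0$ needs attention. Fix $\epsilon\in(0,1)$. By Proposition \ref{up} and (\ref{gauss}), there are $K>\xi+1$ and $L$ such that for every normalised $\cc$ with $n\ge n_0$,
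$$\PP\big(\Lambda_1<K,\ M(K)<\tfrac12,\ M(K+1)\ge-L\big)\ge1-\epsilon.$$
On $\{\Lambda_1<\xi\}$, comparing the sums term by term gives
$$M(\xi+\epsilon)-M(K)\le\epsilon^{-1}(K+1-\xi)^2\big(M(K)-M(K+1)\big).$$
Hence $F_\cc(\xi)\le F_\cc(\xi+\epsilon;v)+\epsilon$ for all $v\ge v_0$, where $v_0$ depends only on $\beta$, $\epsilon$ and a bound on $|\xi|$.

Given a normalised sequence with limit $(\xi,0)$, choose $v_k\to\infty$ with $v_k^3/\min(|s_0|,s_1)\to0$. Then for some $\epsilon_k\to0$,
$$F_{\cc_k}(\xi_k;v_k)\le F(\cc_k)\le F_{\cc_k}(\xi_k+\epsilon_k;v_k)+\epsilon_k .$$
By Proposition \ref{norm}, the two outer sequences of configurations have limit $(\xi,0)$, and they are tame after normalisation. \epf

\subsection{Coupling two ensembles}
Let $\cc_k,\cc_k'$ be tame sequences with the same limit $(\xi,\omega)$, and fix $L\ge4$ and $t_0\in(0,1]$. Run (\ref{sde}) from both, with the same noise $Z$. Stop at the first time $\tau_k$ at which $t=t_0$, or one of the two drivers falls to $-L$, or one of them exceeds its initial position by $1$. Denote the stopped configurations by $\hat\cc_k,\hat\cc_k'$.

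\begin{proposition}\label{coup}
{\rm (i)} Almost surely, every subsequence has a further subsequence along which $\hat\cc_k$ and $\hat\cc_k'$ have a common limit.

{\rm (ii)} There are $L_0(\omega)$ and $K_0(\omega,L,t_0)$ with the following property. If $L\ge L_0+4\xi^+$ and $K\ge K_0$, then on the event
$${\mathcal E}=\{|Z_t+(K+\xi)t|\le\tfrac14\ \text{for all } t\le t_0\}$$
we have $\limsup_kF(\hat\cc_k)\le Ce^{-\theta L^2/72}$, where $C$ depends only on $\beta$.
\end{proposition}

\pf Fix the path $Z$. All estimates are for $t\le\tau_k$ and large $k$.

If $\omega\ne0$, let $w_j=\lim s_j(0)$, and let $r$ be the number of $j\ge1$ with $w_j\le w_1+2$. If $\omega=0$, let $r=1$. Call the points with $j=0$ or $j>r$ \emph{far}, and let $\pi^f$ be their part of the initial measure $\pi$. It converges weakly, to the same limit for both sequences. Put
$$U_t(z)=x-\sum_{j\ \rm far}\frac{\nu_j}{|s_j(t)-z|},\qquad -L-3\le z\le s_1(0)+1 .$$
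Then
\begin{equation}\label{near}
du=dZ+\Big(U_t(u)-\sum_{j=2}^r\frac1{s_j-u}+o(1)\Big)dt .
\end{equation}
A far point that starts at $1/a$ is at $1/(a\rho)$ at time $t$, where $\rho\in(0,1]$ solves $\dot\rho=-a^2\rho^3/(1-a\rho u)$ with $\rho(0)=1$. By (\ref{Wn}) and (\ref{rate}),
\begin{equation}\label{U}
\begin{split}
U_t(z)={}&\xi_k+\sum_{j=1}^r(a_j+a_j^2z)-z^2\int\frac{\pi^f(da)}{1-az}\\
&+\int_0^t\!\!\int\frac{\rho^3\,\pi^f(da)\,dt'}{(1-a\rho z)^2(1-a\rho u)} .
\end{split}
\end{equation}
All the denominators are bounded below by a constant depending only on $\omega$.

\smallskip
\emph{The drivers stay close when $\omega\ne0$.} The integrands in (\ref{U}) are bounded. They are Lipschitz in $a$, in $z$, and in the path $u$ for the uniform norm. Using primes for the second system, weak convergence of $\pi^f$ gives
$$|U_t(z)-U_t'(z')|\le C_1|z-z'|+C_1\sup_{[0,t]}|u-u'|+o(1),$$
with $C_1$ independent of $k$. Let $Q=(u-u')^2+\sum_{j=2}^r(s_j-s_j')^2$, so that $Q(0)\to0$. The noise cancels in $Q$. With $y_j=s_j-u$, the singular terms contribute
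$$2\sum_{j=2}^r(y_j-y_j')\Big(\frac1{y_j}-\frac1{y_j'}\Big)\le0$$
to $\dot Q$. Thus $\dot Q\le4C_1\sup_{[0,t]}Q+o(1)$, and Gronwall's inequality gives $\sup Q\to0$.

\smallskip
\emph{The drivers become close when $\omega=0$.} By tameness, (\ref{U}) reads $U_t(z)=\xi+t-z^2+o(1)$ uniformly. Put $L'=L+1+\sup_{[0,1]}|Z|$ and $f=1/(u-Z+L')\in(0,1]$. Then $f(0)\to0$ and
$$\dot f=\big(1+(Z-L')f\big)^2-f^2\big(\xi+t+o(1)\big).$$
So for both systems $f$ converges uniformly to the solution of the limiting equation started from $0$. This solution is positive for $t>0$. Since $\dot f>0$ when $f$ is small, $u-Z$ decreases while $u$ is large, and so the upper stopping level is not reached for large $k$. It follows that $\tau_k$ stays away from $0$, and that $u(\tau_k)$ and $u'(\tau_k)$ are bounded with difference tending to $0$.

\smallskip
\emph{Proof of} (i). In both cases the stopped functions $W$ are bounded on $I=(-L-3,-L-2)$, and their difference tends to $0$ there. The motion of the $s_j$ with $j\ge2$ increases $\partial_zV_t$, and the motion of $s_0$ changes it by $O(n/s_0^4)=o(1)$. So (\ref{left}) gives
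\begin{equation}\label{slope}
\partial_zV_t(z)\ge3/4-o(1)\qquad(-L-3\le z\le-1).
\end{equation}
The driver is bounded and at distance at least $2$ from $I$. Hence on $I$ the stopped $W$ has slope at least $1/2-o(1)$ and curvature bounded away from $0$. Concavity provides convergent subsequences, and Proposition \ref{norm} gives (i).

\smallskip
\emph{Proof of} (ii). On ${\mathcal E}$, the function $\tilde u=u-Z-(K+\xi)t$ is within $1/4$ of $u$. By (\ref{near}) and (\ref{U}),
$$\frac{d\tilde u}{dt}\le C_2(\omega)-K\quad(\omega\ne0),\qquad\frac{d\tilde u}{dt}\le3-K-\frac{\tilde u^2}2\quad(\omega=0).$$
So for $K\ge K_0$ the process stops because a driver falls to $-L$, and both drivers are then at $-L+o(1)$. By (\ref{U}) and (\ref{left}), at that time
$$V_t(-L/2)\le U_t(-L/2)\le U_0(-L/2)+C_3(\omega)\le\xi_k-L/4+r+C_3(\omega).$$
This is negative if $L_0$ is large enough. In view of (\ref{slope}), Proposition \ref{low} applies with $\zeta=-L/2$, $h=1/2$ and $\zeta-u\ge L/3$. \epf

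\subsection{A maximum principle}
\begin{proposition}\label{main}
We have $\overline F=\underline F$. The common value $F_\infty(\xi,\omega)$ is continuous on $\R\times\Omega$, is strictly less than $1$, and is a distribution function in $\xi$.
\end{proposition}

\pf By Proposition \ref{up}, $\underline F\to1$ as $\xi\to\infty$, uniformly in $\omega$.

For the other tail, fix $\omega$ and $\epsilon>0$. Choose $L\ge L_0$ with $Ce^{-\theta L^2/72}\le\epsilon$, and $t_0$ with $\PP(\sup_{[0,t_0]}|Z|\le\frac14)\ge1-\epsilon$. Apply Proposition \ref{coup}(ii) with $K=K_0$ and $\xi=-K_0$. Since $F(\cc_k)=\EE F(\hat\cc_k)$, Proposition \ref{tame} gives $\overline F(-K_0,\omega)\le2\epsilon$. The compact sets $\{\omega:\overline F(\xi,\omega)\ge3\epsilon\}$ therefore decrease to the empty set as $\xi\to-\infty$. Hence $\overline F\to0$ uniformly in $\omega$.

Suppose that $\delta:=\sup(\overline F-\underline F)>0$. By the two tail statements and upper semicontinuity, $\delta$ is attained at some $(\xi,\omega)$. Take tame sequences with this limit for which $F(\cc_k)-F(\cc_k')\to\delta$. Choose $t_0=1$, $L\ge L_0+4\xi^+$ with $Ce^{-\theta L^2/72}\le\delta/2$, and $K=K_0$. By Proposition \ref{coup},
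$$\limsup_k\big(F(\hat\cc_k)-F(\hat\cc_k')\big)$$
is at most $\delta$ almost surely, and at most $\delta/2$ on ${\mathcal E}$. The martingale property and Fatou's lemma give $\delta\le\delta-\frac\delta2\PP({\mathcal E})$. As $\PP({\mathcal E})>0$, this is a contradiction.

Thus $\overline F=\underline F$, and this function is both upper and lower semicontinuous. Finally, Proposition \ref{coup}(ii) with $L$ large gives $F_\infty\le1-\frac12\PP({\mathcal E})<1$. \epf

\section{The joint distribution of the largest eigenvalues}
We now complete the proof of Theorem \ref{T1}. Let $\cc_k$ be normalised, with $n\to\infty$ and $\omega_k\to\omega$, and fix $y$ with $F_\infty(y,\omega)>0$. Adjoining points $v_1,\dots,v_m$ replaces $W(z)$ by $W(z)-\sum_l1/(v_l-z)$. By Propositions \ref{norm} and \ref{main}, $F_{\cc_k}(y;v)$ therefore converges for each $v\in\R^m$, to a limit depending only on $y$, $v$ and $\omega$.

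\begin{proposition}\label{MM}
Let $M_1,\dots,M_m$ be copies of (\ref{M}), formed with the same $\Lambda_i$ and independent sets of $q_i$. Conditionally on $\Lambda_1<y$, the vector $(M_1,\dots,M_m)$ converges in law. The limit depends only on $y$ and $\omega$.
\end{proposition}

\pf Apply (\ref{Gl}) with $\mu_i=y-\Lambda_i$ and $s_l=v_l-s_0$, and average over $\Lambda$. Since
$$\EE\big[e^{-\theta tM(y)}\,\big|\,\Lambda\big]=e^{-\theta ts_0}\prod_i(1+t/\mu_i)^{-\theta},$$
we obtain for $t\in\R_+^m$
\begin{multline*}
\int_{\R^m}F_{\cc_k}(y;v)\,\B_m(-\theta t;v)\Delta(v)^\beta dv\\
=c_m\Gamma_m(d_m)\prod_l(\theta t_l)^{-d_m}\ \EE\Big[1_{\Lambda_1<y}\,e^{-\theta\sum t_lM_l}\Big].
\end{multline*}
We have $F_{\cc_k}(y;v)\le F_{\cc_k}(y;\min v_l)$, which obeys (\ref{gauss}). Also
$$\B_m(-\theta t;v)\le\exp\Big(\theta\max t_l\sum v_l^--\theta\min t_l\sum v_l^+\Big).$$
By dominated convergence, the Laplace transforms on the right converge for all $t\in\R_+^m$, to a limit depending only on $y$ and $\omega$.

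It remains to check tightness. At $-\infty$ it follows from (\ref{gauss}). For any $v_k\to\infty$, Propositions \ref{norm} and \ref{main} give
$$\PP(\Lambda_1<y,\ M_1\ge v_k)=F_{\cc_k}(y)-F_{\cc_k}(y;v_k)\to0,$$
which is tightness at $+\infty$. \epf

Condition on $\Lambda_1<y$, and let $\varrho_k$ be the law of $M(y)$ given $\Lambda$. This is a random probability measure on $\R$, and Proposition \ref{MM} says that $\EE\varrho_k^{\otimes m}$ converges for every $m$. The case $m=1$ makes the laws of the $\varrho_k$ tight, and these moments determine any limit point. Hence $\varrho_k$ converges in law, to a limit depending only on $y$ and $\omega$.

The eigenvalues can be read off from $\varrho_k$. With $\alpha_i=1/(y-\Lambda_i)$, its characteristic function satisfies
\begin{equation}\label{cf}
|\hat\varrho_k(t)|^{-2/\theta}=\prod_i\big(1+t^2\alpha_i^2/\theta^2\big).
\end{equation}
Suppose that a deterministic sequence of measures of this form converges weakly. Then (\ref{cf}) converges for small real $t$, so $\sum\alpha_i^2$ is bounded. The products are thus locally bounded entire functions, and by Vitali's theorem they converge locally uniformly. By Hurwitz's theorem each $\alpha_i$ converges in $[0,\infty)$, to a value determined by the limiting measure.

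So $\varrho\mapsto(\alpha_i)$ extends continuously to the closure of this set of measures. By the continuous mapping theorem, the conditional law of $(\Lambda_i)$ converges, with $\alpha_i=0$ read as $\Lambda_i=-\infty$.

Since $\PP(\Lambda_1<y)\to F_\infty(y,\omega)$, which tends to $1$ as $y\to\infty$, the unconditional law converges too. Its limit ${\rm P}_\omega$ depends only on $\omega$, and its first entry has distribution function $F_\infty(\cdot,\omega)$. We saw in \S3.1 that every $\omega$ occurs, and continuity in $\omega$ then follows by a diagonal argument. This proves Theorem \ref{T1}. \epf

\section{The case of finitely many spikes}
We turn to Theorem \ref{T2}. For $N=n$ and $\Sigma=\mathbb I$, the ensemble (\ref{rec}) is the Laguerre $\beta$-ensemble \cite{Fo11}. It has $a_1\to0$, $E=4n$ and $\sigma=2^{4/3}n^{1/3}$, and with this scaling it converges to the Airy$_\beta$ process \cite{RRV06}. This identifies ${\rm P}_0$. Since $1/a_1\ge n^{1/3}(\min_js_j/z_c-1)$, part (a) follows.

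For (b), normalise the configuration before the spikes are adjoined, and now write $x$ for its value of $\xi$. For the enlarged configuration,
\begin{equation}\label{Wr}
W(z)\to x-z^2-\sum_{l=1}^r\frac1{w_l-z}.
\end{equation}
Proposition \ref{norm} and Theorem \ref{T1} give the joint convergence. The limits are finite because adjoining variances increases each eigenvalue. Moreover $F_\beta(x;w)=F_\infty(\xi,\omega)$, where $(\xi,\omega)$ is computed from the right side of (\ref{Wr}).

\subsection{The differential equations}
We may adjoin the spikes to the null configuration (\ref{null}), with $\xi=x$. In (\ref{pde}) for the point $w_i$, the terms that differentiate the points at $\pm D$ are
$$\sum_{s_j=\pm D}\frac{\partial_jF}{s_j-w_i}=\frac1{D^2-w_i^2}\sum_{s_j=\pm D}(s_j+w_i)\partial_jF .$$
By the invariance (\ref{aff}), this equals
$$\frac1{D^2-w_i^2}\Big((2n/D+x)\frac{\partial F}{\partial x}-\sum_{l=1}^r(w_l+w_i)\frac{\partial F}{\partial w_l}\Big).$$
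So (\ref{pde}) becomes a closed equation in $(x,w)$. As $D^3=2n\to\infty$, its coefficients and their derivatives converge to those of (\ref{sys}), locally uniformly off the diagonals. The solutions converge boundedly to $F_\beta$, which gives (\ref{sys}).

\subsection{The non-explosion probability}
The system (\ref{lim}) is well posed until explosion, by the argument given for (\ref{sde}). Its drift is at most $x+t$, so $u$ cannot explode to $+\infty$.

In the proof of Proposition \ref{coup}, regard all points other than the $r$ spikes as far. Then $U_t(z)=x+t-z^2+o(1)$ locally uniformly. The estimate for $Q$ shows that (\ref{sde}) converges to (\ref{lim}), up to any fixed time and until $|u|$ reaches any fixed level $L$. The martingale identity for $F$ passes to the limit, by Propositions \ref{norm} and \ref{main}. Letting $L\to\infty$ and using (\ref{gauss}), we obtain
\begin{equation}\label{mart}
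F_\beta(x;w)=\EE\big[F_\beta(x+t;u(t),w_2(t),\dots,w_r(t));\ \text{no explosion by time }t\big].
\end{equation}
It remains to show that the integrand tends to $1$ on the event that there is never an explosion.

Write $X=x+t$ and $u_K=-\sqrt X+KX^{-1/4}$. The function $X-z^2-m/(u_K-z)$ has its maximum at $z_c=u_K-(\sqrt{m/2}+o(1))X^{-1/4}$, and a direct calculation gives
\begin{equation}\label{xiK}
\xi\to m^{1/6}\big(\sqrt2K-2\sqrt m\big)\qquad(X\to\infty).
\end{equation}

On the event of no explosion, the conditional probability of this event given the state at time $t$ tends to $1$, by L\'evy's theorem. Dropping the sum in (\ref{lim}) increases $u$. So this conditional probability is at most the one for $r=1$, which equals $F_\beta(X;u(t))$ by \cite{BV10}. Thus $F_\beta(X;u(t))\to1$.

On the other hand, Proposition \ref{main} and compactness give $\sup_\omega F_\infty(\xi,\omega)<1$ for each $\xi$. By (\ref{xiK}) with $m=1$, $F_\beta(X;u_K)$ therefore stays away from $1$. Hence for each $K$ we eventually have $u(t)>u_K$, and the integrand in (\ref{mart}) is then at least $F_\beta(X;u_K,\dots,u_K)$. By (\ref{xiK}) with $m=r$ and Proposition \ref{up}, this tends to $1$ as $X\to\infty$ and then $K\to\infty$. Letting $t\to\infty$ in (\ref{mart}) completes the proof of Theorem \ref{T2}. \epf

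\end{document}
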